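\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathcal L}
\newcommand{\St}{{\mathbb S_t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimality of line slips on wide cylinders]{On the densest packing of equal disks on a wide cylinder: optimality of line slips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Packings of disks of unit diameter on a flat cylinder of circumference $L$ are considered. Unless $L$ is the length of a vector of the triangular lattice, the hexagonal packing does not fit on the cylinder. Mughal, Chan, Weaire and Hutzler proposed that the densest packing then takes up the whole misfit by a slip along a single helical line. We prove this for every sufficiently large $L$. This gives an exact formula for the maximal density. Moreover, every periodic packing of maximal density is a line slip. The main tool is an energy on the horizontal circles of the cylinder, which is built from null Lagrangians and controls both the rotation of the lattice and the gain from concentrating the strain.
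\end{abstract}

\maketitle

\section{Introduction}

We consider packings of disks of unit diameter on the flat cylinder
\[
\Omega_L=\R^2/\Z(L,0).
\]
Such a packing lifts to the plane, so its density is at most $\pi/\sqrt{12}$. The hexagonal packing attains this value, but it can be wrapped around $\Omega_L$ only if $L^2=m^2+mn+n^2$ for some integers $m,n$. For all other $L$ the periodicity condition is incompatible with the preferred local structure. The misfit could be taken up by a homogeneous strain, a crack, slips along lattice rows, or dislocations, and the question is which of these wastes the least area.

Circle packings on cylinders were studied by Fejes T\'oth \cite{FT62} and by Bleicher and Fejes T\'oth \cite{BFT}. They serve as a model for phyllotaxis \cite{vI} and for the columnar structures formed by hard spheres in a tube \cite{PGO,MCW}. Exact results for related flat geometries include narrow strips and strips of commensurate width, see \cite{Fu}, and tori with few disks \cite{MN}. Conjectures for tori with many disks can be found in \cite{CFKS}.

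The closest earlier work is that of Mughal, Chan and Weaire \cite{MCW}, of Mughal, Chan, Weaire and Hutzler \cite{MCWH}, and of Mughal and Weaire \cite{MW}. They identify as the densest structures the \emph{line slips}, which are hexagonal except that two adjacent helical rows are displaced along each other. The analogous sphere packings had been observed numerically in \cite{PGO}. These papers compute and compare the densities of explicit families and support the outcome by simulations. They do not bound the density of an arbitrary packing, and to our knowledge the optimality of line slips on wide cylinders has remained unproved.

We show, cf.~Theorem \ref{thm:main}, that for every sufficiently large real $L$ the maximal density on $\Omega_L$ equals
\begin{equation}\label{eq:formula}
\frac{\pi}{\sqrt{12}}\,\max\ \frac{m}{m-1+\cos\phi+\frac1{\sqrt3}\sin\phi}.
\end{equation}
The maximum runs over the finitely many triples of integers $m\ge1$, $n$ and angles $\phi\in[0,\pi/3]$ with
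\begin{equation}\label{eq:closing}
L^2=m^2+mn+n^2-\Phi_{m,n}(\phi),\qquad \Phi_{m,n}(\phi)=\sqrt3\,n\sin\phi+(2m+n-2)(1-\cos\phi).
\end{equation}
These triples parametrize the line slips on $\Omega_L$. No periodicity or lattice structure is assumed for the competing packings. The threshold for $L$ comes from compactness arguments and is not computed, so the problem for small circumferences is not settled here.

\subsection{Heuristics and main difficulties}

Opening one row of unit rhombi from the angle $\pi/3$ to $\pi/3+\phi$ increases its area by the fraction $\phi/\sqrt3-\phi^2/2+O(\phi^3)$. To first order it therefore does not matter how a given shear is distributed among the rows, whereas the concave second-order term favors a single row. Since the lengths of lattice vectors near $L$ have gaps $O(L^{-1/2})$, the best line slip wastes an area of order $\phi\lesssim L^{-1/2}$ per unit height. Its advantage over a homogeneous strain is typically of order $\phi^2\lesssim L^{-1}$.

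There are three difficulties in proving a matching bound for all packings. First, defects must be excluded. A defect wastes much more than $L^{-1/2}$, so it suffices to bound the waste of a band without defects up to a small error that does not depend on the height of the band. Second, the rotation of the lattice enters at the same order as the gain from concentration, and it depends nonlocally on the strain. We control it by adding null Lagrangians to the wasted area. This device is familiar from the work of Friesecke and Theil \cite{FrTh} and of Conti, Dolzmann, Kirchheim and M\"uller \cite{CDKM} on the Cauchy--Born rule. Reference configurations and rigidity estimates away from defects are used as in Theil's proof of crystallization \cite{Th}. Third, the result is exact, so no error per unit height is allowed, however small. We use a second-order expansion only to show that nearly optimal regions are close to a line slip. There we compare directly with an exact line slip, and all errors are proportional to the distance from it.

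\subsection{Outline}

Section \ref{sec:main} contains the definitions and the main theorem, and Section \ref{sec:prelim} three auxiliary results. In Section \ref{sec:upper} we construct line slips with small waste. Section \ref{sec:lower} shows that no packing wastes less than the best line slip.

\section{Setting and main result}\label{sec:main}

Let $h=\sqrt3/2$. Points of $\Omega_L$ are written as $(x,t)$, and $t$ is called the height. A \emph{packing} is a set $P\subseteq\Omega_L$ whose lift to $\R^2$ has mutual distances at least $1$. Its \emph{waste} is
\[
\omega(P)=\liminf_{R\to\infty}\Big(L-\frac{h}{2R}\,\#\big(P\cap\{-R\le t<R\}\big)\Big).
\]
The disks of unit diameter centered at $P$ have upper density $\frac{\pi}{\sqrt{12}}(1-\omega(P)/L)$. We call $P$ \emph{periodic} if it is invariant under a translation with nonzero vertical component, and \emph{saturated} if no point can be added to it.

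Let $\Lat=\Z(1,0)+\Z(\frac12,h)$. A \emph{basis} is a pair $(e_1,e_2)$ of unit vectors in $\Lat$ with $e_1\cdot e_2=\frac12$, of either orientation. We set $e_3=e_2-e_1$ and $e_1^\perp=(e_2-\frac12e_1)/h$. For integers $m\ge1$, $n$ and $\phi\in[0,\pi/3]$ consider
\[
\{ie_1+je_2+kV:\ i,j,k\in\Z,\ 0\le i<m\},\qquad V=(m-1)e_1+ne_2+\cos\phi\,e_1-\sin\phi\,e_1^\perp.
\]
This set consists of blocks of $m$ lattice rows parallel to $e_2$. Consecutive blocks are joined by a \emph{sheared strip} of rhombi with unit sides and angle $\pi/3+\phi\in[\pi/3,2\pi/3]$, so all distances are at least $1$. The condition $|V|=L$ is \eqref{eq:closing}. If it holds, we rotate $V$ to $(L,0)$ and obtain a periodic packing of $\Omega_L$. This packing and its isometric images are called \emph{line slips}. Its waste is
\begin{equation}\label{eq:slipwaste}
L\,\frac{g(\phi)-1}{m-1+g(\phi)},\qquad g(\phi)=\cos\phi+\tfrac1{\sqrt3}\sin\phi .
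\end{equation}
Let $\omega_L$ be the least waste of a line slip on $\Omega_L$.

\begin{theorem}\label{thm:main}
There is $L_0$ such that for all $L\ge L_0$
\[
\min\{\omega(P):\ P\text{ is a packing of }\Omega_L\}=\omega_L ,
\]
that is, the maximal density is \eqref{eq:formula}. Every periodic packing with $\omega(P)=\omega_L$ is a line slip with $m\ge2$.
\end{theorem}

\begin{proof}
Line slips exist by Proposition \ref{prop:upper}. The lower bound and the case of equality are Proposition \ref{prop:lower}.
\end{proof}

\begin{remark}
A line slip with $m\ge2$ contains a unit equilateral triangle. Hence, if $L\ge L_0$ is not the length of a vector of $\Lat$, no lattice packing of $\Omega_L$ has maximal density.
\end{remark}

\subsection{Notation}

The letters $c,C$ stand for positive constants that do not depend on $L$ or on the packing. We always take $L$ large. The symbol $o(\cdot)$ refers to a sequence of data with $L\to\infty$, and it is uniform in the triangles and heights under consideration. We write $a^\pm=\max\{\pm a,0\}$. The horizontal circle at height $t$ is $\St$. Statements about $\St$ are meant for those $t$ for which it contains no point of the packing.

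For a point $p$ of a saturated packing, $\mathcal V(p)$ is its Voronoi cell in the lifted packing. It lies within distance $1$ of $p$. The \emph{excess} of $p$ is $\exc(p)=|\mathcal V(p)|-h$.

\section{Preliminaries}\label{sec:prelim}

By a theorem of Fejes T\'oth \cite[Chapter III]{FT}, every Voronoi cell of a planar set with mutual distances at least $1$ has area at least $h$, with equality only for the regular hexagon of inradius $\frac12$. We need a stable version.

\begin{lemma}\label{lem:voronoi}
There is $\eta_0>0$ with the following property. If $\exc(p)\le\eta_0$, then $\mathcal V(p)$ is a hexagon, each of its vertices lies in exactly three cells, and the six neighbors $q$ of $p$ satisfy $|q-p|\le1+C\exc(p)$.
\end{lemma}

\begin{proof}
Take saturated packings containing $p=0$ with $\exc(0)\to0$. A subsequence converges locally to a set in which the cell of $0$ has area $h$. This set contains the vertices of a regular hexagon of side $1$ centered at $0$. Its other nonzero points therefore have norm at least $\sqrt3$, which is more than twice the circumradius of the cell. This proves the first two claims, and it shows that $\mathcal V(p)$ is nearly regular if $\eta_0$ is small.

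Move the six sides of $\mathcal V(p)$ inwards until they touch the disk of radius $\frac12$ about $p$. The resulting circumscribed hexagon has area at least $h$. The side belonging to $q$ was moved by $\frac12(|q-p|-1)$, which removed an area of at least $c(|q-p|-1)$.
\end{proof}

The next lemma says that a slip persists along its row.

\begin{lemma}\label{lem:persist}
Let six triangles $T_1,\dots,T_6$, with side lengths close to $1$, surround a point $p$ in this order. Let $e$ be the common side of $T_1$ and $T_2$, and let $e'$ be the side of $T_3$ opposite to $p$. Then $\big||e|-|e'|\big|\le C\sum\big||e''|-1\big|$, where $e''$ runs over the other ten edges.
\end{lemma}

\begin{proof}
The sum of the six angles at $p$ is a smooth function of the twelve lengths. If the other ten lengths are replaced by $1$, this function equals $2\pi-2\arcsin(|e|/2)+2\arcsin(|e'|/2)$. Its actual value is $2\pi$.
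\end{proof}

We also use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM} in its $L^p$ form, see \cite[Section 2.4]{CS}.

\begin{theorem}\label{thm:FJM}
For $1<p<\infty$ there is $C_p$ such that for every square $Q\subset\R^2$ and every $\psi\in W^{1,p}(Q;\R^2)$ there is $R\in SO(2)$ with
$\|\nabla\psi-R\|_{L^p(Q)}\le C_p\|\dist(\nabla\psi,SO(2))\|_{L^p(Q)}$.
\end{theorem}

\section{Upper bound}\label{sec:upper}

We first attach a line slip to every lattice vector whose length is close to $L$.

\begin{lemma}\label{lem:slip}
Let $v\in\Lat$, $\ell=|v|$ and $\delta=L-\ell$, and assume $0\ne\delta=o(1)$.
\begin{enumerate}
\item There is a basis in which $v=me_1+ne_2$ with $m>0$ and
\begin{equation}\label{eq:sector}
0\le n\le m\quad\text{if }\delta<0,\qquad\qquad -2m\le n\le-m\quad\text{if }\delta>0 .
\end{equation}
The number $w=\ell/m$ lies in $[1,\sqrt3]$. Equation \eqref{eq:closing} has a solution with $c|\delta|\le\phi\le C|\delta|^{1/2}$, and with $\phi\le C\delta$ if $\delta>0$. The corresponding line slip has waste $(1+o(1))w\phi/\sqrt3$.
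\item Let $v$ have coordinates $(m',n')$ in another basis, where $m'=m+o(m)$ and $n'=n+o(|n|+m\phi)$. Then \eqref{eq:closing} for $(m',n')$ has a solution $\phi'=(1+o(1))\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each sector in \eqref{eq:sector} is a fundamental domain of the dihedral symmetry group of $\Lat$. This gives the basis, and the range of $w$ follows from $\ell^2=m^2+mn+n^2$. We have to solve $\Phi_{m,n}(\phi)=\ell^2-L^2=-(2+o(1))L\delta$. For $\phi=o(1)$,
\[
\Phi_{m,n}(\phi)=(1+o(1))\big(\sqrt3\,n\phi+(m+\tfrac n2)\phi^2\big).
\]
Indeed, both terms are nonnegative if $\delta<0$, and the first one dominates if $\delta>0$. The intermediate value theorem and \eqref{eq:slipwaste} give (1).

In (2), for every fixed $r>0$ we have $\Phi_{m',n'}(r\phi)=(1+o(1))\Phi_{m,n}(r\phi)$. Up to $o(1)$, the ratio $\Phi_{m,n}(r\phi)/\Phi_{m,n}(\phi)$ lies between $r$ and $r^2$. We apply the intermediate value theorem with values of $r$ on both sides of $1$.
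\end{proof}

The gaps between lengths of lattice vectors are estimated by the argument of Bambah and Chowla \cite{BC}.

\begin{proposition}\label{prop:upper}
For large $L$ there is a line slip on $\Omega_L$, and $\omega_L\le CL^{-1/2}$.
\end{proposition}

\begin{proof}
Let $a=\lfloor L\rfloor$, and let $b$ be the largest integer with $3b^2\le L^2-a^2$. Then $v=(a,\sqrt3\,b)\in\Lat$ and $0\le L^2-|v|^2\le6b+3\le C\sqrt L$. If $|v|=L$, take $\phi=0$. Otherwise apply Lemma \ref{lem:slip} with $0<\delta\le CL^{-1/2}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Until Proposition \ref{prop:lower} we assume that $L$ is not the length of a vector of $\Lat$ and that $P$ is saturated. We use the parameters
\[
H=L^{2/5},\qquad \eta=L^{-1/20},\qquad K=\sqrt{\log L},\qquad \theta=K^{-1/2}.
\]
The plan is as follows. In a band without defects we define a function $X(t)$, which is a positive multiple of the waste on $\St$ minus $\omega_L$, up to a derivative. We then show that $X^-$ is small compared with a local average $Y$ of $X^+$. If $Y\gg\phi^2$, this follows from a crude bound, see Lemma \ref{lem:apriori}. The case $Y\sim\phi^2$ is treated in Lemma \ref{lem:coarse}, and the case $Y\ll\phi^2$ in Lemma \ref{lem:exact}.

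\subsection{Bands without defects}

A slab $\{iH\le t<(i+1)H\}$, $i\in\Z$, is \emph{good} if the excesses of its points sum to at most $\eta$, and \emph{bad} otherwise. A \emph{band} is a finite union of at least two consecutive good slabs. We fix a band and work at distance at least $10$ from its boundary.

By Lemma \ref{lem:voronoi}, the Delaunay cells there are triangles with sides $1+O(\eta)$, and six of them meet at each point. The lifted region is simply connected. Hence it carries a continuous map $\psi$ that sends each triangle affinely, and preserving orientation, onto a unit triangle of $\Lat$. We write
\[
G=\nabla\psi,\qquad F=G^{-1}.
\]
The \emph{strain} of an edge $e$ is $\eps_e=\frac12(|e|^2-1)\ge0$. On a triangle, $|\eps|$ denotes the sum of its three strains. Then
\begin{equation}\label{eq:det}
\dist(G,SO(2))\le C|\eps|,\qquad 1-\det G=\tfrac23|\eps|+O(|\eps|^2).
\end{equation}
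Define
\[
W(t)=\int_\St(1-\det G)\,dx,\qquad S(t)=\int_\St|\eps|\,dx,\qquad \tilde S(t)=\sum_{T\cap\St\ne\emptyset}|\eps|(T),
\]
where $T$ runs over the triangles. We have $cS\le W\le CS$, $\tilde S\le C\eta$ and $\tilde S(t)\le C\int_{t-2}^{t+2}S$.

\begin{lemma}\label{lem:band}
After rotating $\Lat$ and $\psi$, the following holds.
\begin{enumerate}
\item There is $v=(\ell,0)\in\Lat$ with $\ell>0$ and $\psi(x+L,t)=\psi(x,t)+v$. On $\St$ we have $|F-\Id|\le C\tilde S(t)$.
\item Let $\delta=L-\ell$ and $B(t)=\int_\St\psi_2\,(\partial_x\psi_1-\ell/L)\,dx$. Then $|\delta|\le C/H$. There are heights $t_0$ and $t_1$ in the middle thirds of the lowest and the highest slab of the band such that
\[
|B(t_0)|+|B(t_1)|\le CL^{-1/10},\qquad \sum_{p\text{ in the band}}\exc(p)\ge\int_{t_0}^{t_1}W\,dt-\frac CH .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\psi(x+L,t)=R\psi(x,t)+v$, where $v\in\Lat$ and $R$ is a rotation by a multiple of $\pi/3$. The gradients on adjacent triangles $T,T'$ agree on the common edge, so by \eqref{eq:det} they differ by at most $C|\eps|(T)+C|\eps|(T')$. Thus $G$ oscillates by at most $C\tilde S(t)\le C\eta$ along one period at height $t$, which forces $R=\Id$. The mean of $\partial_x\psi$ over this period is $v/L$. Hence $v\ne0$, and once $v$ is rotated to $(\ell,0)$ we get $|G-\Id|\le C\tilde S(t)$.

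(2) In the middle third of one of the two slabs choose a ring $\{t'<t<t'+H'\}$ with $H/4\le H'\le H/3$ and $L/H'\in\Z$. Cover it by squares $Q$ of side $H'$, with consecutive squares shifted by $H'/2$. Let $b_Q$ be the sum of $|\eps|$ over the triangles that meet $Q$. Then $\sum_Qb_Q\le C\eta\le 1$. Theorem \ref{thm:FJM} with $p=8/7$ gives rotations $R_Q$ with $\|G-R_Q\|_{L^{8/7}(Q)}\le Cb_Q$. Comparing on the overlaps, we see that all $R_Q$ are within $CH^{-7/4}$ of one rotation $R$. As $G$ is bounded, the integral of $|G-R|^2$ over the ring is at most $C+CLH\cdot H^{-7/2}\le C$. So there is a height $t$ in the ring with
\[
\tilde S(t)+\int_\St|G-R|^2\,dx\le\frac CH .
\]
This defines $t_0$ and $t_1$. Since $\partial_x\psi_2$ has mean zero, at these heights $\int_\St(\partial_x\psi_2)^2\,dx\le C/H$, and $\psi_2$ oscillates by at most $C\sqrt{L/H}$. Moreover $|\partial_x\psi_1-1|\le C|\eps|+C(\partial_x\psi_2)^2$, so that $|\delta|\le\int_\St|\partial_x\psi_1-1|\,dx\le C/H$. Adding a constant to $\psi_2$ does not change $B$. Hence $|B(t)|\le CL^{1/2}H^{-3/2}=CL^{-1/10}$.

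Finally, the triangles are acute, so $\exc(p)=\sum_{T\ni p}(|\mathcal V(p)\cap T|-h/6)$. Each term is $O(|\eps|(T))$, and the three terms belonging to $T$ add up to $\int_T(1-\det G)$. Summing over the points with height between $t_0$ and $t_1$ gives $\int_{t_0}^{t_1}W\,dt+O(\tilde S(t_0)+\tilde S(t_1))$. The remaining excesses are nonnegative.
\end{proof}

Since $0<|\delta|\le C/H$, Lemma \ref{lem:slip} applies to $v$. It provides $e_1,e_2,e_3$, $m,n,w$ and $\phi\le CL^{-1/5}$, which are fixed from now on.

An edge has \emph{type} $k$ if its image under $\psi$ is parallel to $e_k$. The strain of the edge of type $k$ of a triangle is $\eps_k=\frac12(|Fe_k|^2-1)$. A \emph{$k$-strip} is a maximal chain of triangles in which consecutive triangles share an edge that is not of type $k$. It runs in direction $e_k$, up to $o(1)$. A $1$-, $2$- or $3$-strip meets $\St$ in an interval of length
\begin{equation}\label{eq:chords}
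\ell/|n|+o(1),\qquad w+o(1),\qquad \ell/|m+n|+o(1),
\end{equation}
respectively, provided the number in question stays bounded.

\subsection{An energy on horizontal circles}

On each triangle set
\[
\lambda_k=e_k\cdot Fe_k-1,\qquad \alpha=e_1^\perp\cdot Fe_1,\qquad \beta=-e_1\cdot Fe_1^\perp,\qquad s=\frac{\eps_3-\eps_2}h,\qquad \varrho=\frac{\eps_2+\eps_3}h .
\]
Note that $\varrho\ge|s|$. The numbers $(\beta,\eps)=(\beta,\eps_1,\eps_2,\eps_3)$ are smooth coordinates for $F$ near $\Id$. If $\eps=0$, then $F$ is a rotation, $\alpha=\beta$, and
\[
\det(G-\Id)=-2\lambda_k=q(\beta),\qquad\text{where } q(\beta)=2-2\sqrt{1-\beta^2}.
\]
From $e_2=\frac12e_1+he_1^\perp$ and $e_3=-\frac12e_1+he_1^\perp$ one computes
\begin{equation}\label{eq:kin}
\lambda_k=\eps_k-\tfrac12|(F-\Id)e_k|^2,\qquad \beta-\alpha=\frac{\lambda_3-\lambda_2}h=s+O(|\eps|\,|F-\Id|).
\end{equation}
The vector $Fe_k$ does not jump across an edge of type $k$. Writing $[\,\cdot\,]$ for jumps, we deduce
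\begin{equation}\label{eq:jumps}
\begin{aligned}
&[\alpha]=0&&\text{across edges of type }1,\\
&h[\alpha]=[\lambda_2]-\tfrac12[\lambda_1]&&\text{across edges of type }3,\\
&\sqrt3\,\big|[\beta]\big|=\big|[\lambda_1]\big|&&\text{across edges of type $2$ or }3 .
\end{aligned}
\end{equation}

Define
\[
\mu=\frac{n(2m+n)}{m(m+2n)},\quad \nu=\frac{3n}{2(m+2n)},\quad \Theta=\nu+\sqrt3\,\phi,\quad \kappa=\nu-\mu+\theta\mu,\quad A=\frac{1-\mu}2+\theta\mu .
\]
By \eqref{eq:sector} we have $0\le\mu\le1$ and $\mu\le2\nu\le3$. Hence $|\kappa|\le C\Theta$ and $A\ge\theta$. If $\delta>0$, then $\nu\ge1$. Moreover
\begin{equation}\label{eq:mu}
\mu|n|\le m,\qquad\text{with equality only if }|n|=m .
\end{equation}
For $n\ge0$ this is clear. For $n<0$ it follows from $|n|(2m-|n|)\le m^2$ and $|n|\le2|n|-m$.

The energy on the circle $\St$ is
\begin{gather*}
J(t)=\int_\St f\,dx,\\
f=(\lambda_1+\mu\lambda_2)\det G+(1+\theta\mu)\det(G-\Id)+\sqrt3\,\phi\,(1-\det G).
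\end{gather*}
We also set $N(t)=\int_\St\det(G-\Id)\,dx$. The next lemma relates $J$ to the waste and gives the expansion of $f$.

\begin{lemma}\label{lem:energy}
We have
\begin{equation}\label{eq:null}
J=(1+\mu-2\nu)\delta+\Theta W+\kappa N,\qquad N=\frac L\ell B'+\frac\delta\ell(W-\delta).
\end{equation}
Moreover $f=Aq(\beta)+f_1(\beta,\eps)$ with
\begin{equation}\label{eq:expansion}
f_1=\eps_1(1+l_1)+\mu\eps_2(1+l_2)+\phi\varrho-\tfrac12s^2-\theta\mu\beta s+f_2(\beta,\eps).
\end{equation}
Here $l_1,l_2$ are linear in $(\phi,\beta,\eps)$ with bounded coefficients, $f_2(\beta,0)=0$, and $|\nabla f_2|\le C(\phi+|\beta|+|\eps|)^2$.
\end{lemma}

\begin{proof}
Matrix entries refer to the coordinates $(x,t)$. We have $\int_\St G_{11}\,dx=\ell$ and $\int_\St\det G\,dx=L-W$, and therefore $\int_\St G_{22}\,dx=L+\delta-W-N$. Approximating $\psi$ by smooth maps and integrating by parts in $x$, we find that $B$ is Lipschitz with $B'=\int_\St(\det G-\frac\ell LG_{22})\,dx$. This gives the second identity in \eqref{eq:null}.

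Since $\Id=\frac43(e_1\otimes e_1+e_2\otimes e_2)-\frac23(e_1\otimes e_2+e_2\otimes e_1)$, we have
\[
e_1\otimes e_1+\mu\,e_2\otimes e_2=\frac{v\otimes v}{m(m+2n)}+\nu\,\Id .
\]
Taking traces identifies $\ell^2/(m(m+2n))$ as $1+\mu-2\nu$. Thus
\[
\lambda_1+\mu\lambda_2=(1+\mu-2\nu)(F_{11}-1)+\nu(\operatorname{tr}F-2).
\]
As $F_{11}\det G=G_{22}$ and $F_{22}\det G=G_{11}$, the integrals of $(F_{11}-1)\det G$ and $(\operatorname{tr}F-2)\det G$ over $\St$ are $\delta-N$ and $W-N$. This gives the first identity.

For $\eps=0$ we have $f=Aq(\beta)$. In the frame $(e_1,e_1^\perp)$ we have $\det(F-\Id)=\alpha\beta+\lambda_1\zeta$ with $\zeta=e_1^\perp\cdot Fe_1^\perp-1$, and
\[
|(F-\Id)e_1|^2=\lambda_1^2+\alpha^2,\qquad |(F-\Id)e_2|^2=\lambda_2^2+\big(\beta+(\lambda_2-\lambda_1)/\sqrt3\big)^2 .
\]
Also $\det(G-\Id)=\det(F-\Id)\det G$. To first order, $\lambda_k=\eps_k$ and $\alpha=\beta-s$. By \eqref{eq:det} and \eqref{eq:kin}, the Taylor polynomial of degree two of $f$ in $(\beta,\eps)$ is therefore
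\[
\eps_1(1+l_1)+\mu\eps_2(1+l_2)+\phi\varrho-\tfrac12(\beta-s)^2-\tfrac\mu2\beta^2+(1+\theta\mu)(\beta-s)\beta,
\]
plus $\phi$ times a quadratic form in $\eps$. The last three displayed terms add up to $A\beta^2-\frac12s^2-\theta\mu\beta s$. This proves \eqref{eq:expansion}.
\end{proof}

We call the line slips in Lemma \ref{lem:slip}(1) and (2) \emph{competitors}. A competitor has its own map $\psi$, which undoes the shear and has the same period $v$. Its field $F$ takes a value $F_{\rm in}=\Id+O(\phi)$ on the sheared strip. Elsewhere it equals a rotation $F_{\rm out}$ by an angle $O(\phi/L)$. The sheared strip meets every circle in an interval of the same length $w_*=w+o(1)$.

We evaluate $W,N,J,B$ on a competitor, with the same function $f$ as above. They do not depend on $t$, and we denote the first three by $\omega_*,N_*,J_*$. Here $\omega_*\ge\omega_L$ is the waste of the competitor. Put $\Theta'=\Theta+\kappa\delta/\ell=(1+o(1))\Theta$ and
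\[
X(t)=\Theta'\,(W(t)-\omega_L)+\kappa\frac L\ell B'(t),\qquad X_*(t)=J(t)-J_* .
\]
Applying \eqref{eq:null} to the packing and to the competitor, we obtain
\begin{equation}\label{eq:X}
X_*=\Theta(W-\omega_*)+\kappa(N-N_*)=X-\Theta'(\omega_*-\omega_L)\le X .
\end{equation}
For the competitor of Lemma \ref{lem:slip}(1) we write $0$ in place of $*$. On its sheared strip $\eps_1=\eps_2=0$, $s=\varrho=\phi+O(\phi^2)$ and, by \eqref{eq:jumps}, $\beta=o(\phi)$. Thus
\begin{equation}\label{eq:values}
\omega_0=w\phi/\sqrt3+o(\phi),\qquad J_0=\tfrac12w\phi^2+o(\phi^2),\qquad |N_0|\le C\phi^2 .
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $\mathcal E=\phi^2+S(\phi+\tilde S)$. Then
\begin{align}
\int_\St(\eps_1+\mu\eps_2+A\beta^2)\,dx&\le X_0+C\mathcal E,\label{eq:a1}\\
|W-\omega_0-X_0/\Theta|&\le C\theta^{-1}(X_0^++\mathcal E),\label{eq:a2}\\
S&\le C\phi+C(\Theta^{-1}+\theta^{-1})X^+,\label{eq:a3}\\
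X^-&\le C\phi\min\{\Theta,\ \phi+\tilde S\}.\label{eq:a4}
\end{align}
\end{lemma}

\begin{proof}
On $\St$ we have $|\beta|+|\eps|\le C\tilde S$. So \eqref{eq:a1} follows from \eqref{eq:expansion}, $q(\beta)\ge\beta^2$ and \eqref{eq:values}. Next, $|N|\le C\int_\St\beta^2\,dx+CS\tilde S$. Together with $A\ge\theta$, $|\kappa|\le C\Theta$, \eqref{eq:X} and \eqref{eq:a1}, this gives \eqref{eq:a2}. Since $W\ge cS$ and $(\phi+\tilde S)/\theta=o(1)$, we can absorb the term containing $S$ on the right of \eqref{eq:a2}. This proves \eqref{eq:a3}, even with $X_0^+$ in place of $X^+$.

If $X<0$, then $X_0\le X<0$. Hence $S\le C\phi$ and $\mathcal E\le C\phi(\phi+\tilde S)$. Now \eqref{eq:a1} gives $|X_0|\le C\phi(\phi+\tilde S)$, and \eqref{eq:a2} with $W\ge0$ gives $|X_0|\le C\Theta\phi$.
\end{proof}

\subsection{Concentration of the strain}

For $t\in[t_0,t_1]$ define
\[
Y(t)=\int_{t_0}^{t_1}e^{-|t-t'|}X^+(t')\,dt'+\Theta\phi\,e^{3K-\dist(t,\{t_0,t_1\})}.
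\]
Then $0<Y(t')\le e^{|t-t'|}Y(t)$. In this subsection and the next we consider a sequence of bands with $L\to\infty$, each with a distinguished height in $[t_0,t_1]$. We translate this height to $0$ and assume
\begin{equation}\label{eq:regime}
Y(0)=O(\phi^2).
\end{equation}
We pass to subsequences freely, and in particular we assume that $n/m$ converges. Constants may now depend on the sequence.

By \eqref{eq:regime}, the distance of $0$ from $t_0$ and $t_1$ is at least $2K$. Since $\Theta^{-1}+\theta^{-1}\le C/\phi$, we obtain from \eqref{eq:a3}, Lemma \ref{lem:band}(1) and \eqref{eq:a1}, in this order,
\begin{equation}\label{eq:window}
\sum_T|\eps|\le Ce^r\phi,\qquad \max_T|F-\Id|\le Ce^r\phi,\qquad \sum_T(\eps_1+\mu\eps_2+A\beta^2)\le Ce^{2r}\phi^2 .
\end{equation}
Here $0\le r\le K$, and $T$ runs over the triangles that meet $\{|t|\le r\}$. Set
\[
\sigma(t)=\int_\St\varrho\,dx,\qquad D(t)=\frac{\sigma(t)^2}w-\int_\St\big(s^2-(1-\mu)\beta^2\big)\,dx .
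\]
On every bounded interval of heights, \eqref{eq:window} gives $\sigma\le C\phi$, $|X_0|\le C\phi^2$ and $W=\sigma/\sqrt3+O(\phi^2)$. Hence \eqref{eq:a2} yields
\begin{equation}\label{eq:sigma}
\sigma-w\phi=\sqrt3\,X_0/\Theta+o(\phi).
\end{equation}
From \eqref{eq:expansion}, \eqref{eq:values} and $\theta\mu(\beta^2-\beta s)\ge-\theta s^2$ we also get
\begin{equation}\label{eq:second}
X_0\ge\frac\mu2\int_\St\eps_2\,dx+\frac D2-\frac{(\sigma-w\phi)^2}{2w}-o(\phi^2).
\end{equation}

A \emph{marked strip} is a $k$-strip, for some $k$ such that $e_k$ makes an angle of at least $20^\circ$ with the horizontal, together with a choice of one of the two types of its interior edges. The interior edges of this type are called \emph{marked}. All other edges of the triangulation are \emph{unmarked}.

\begin{lemma}\label{lem:conc}
Assume \eqref{eq:regime} and let $I=[-30,30]$. Then $\int_ID^-\,dt=o(\phi^2)$. Suppose in addition that
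\begin{equation}\label{eq:equality}
\int_I|D|\,dt=o(\phi^2),\qquad \int_I|\sigma-w\phi|\,dt=o(\phi).
\end{equation}
Then there is a marked strip $\Gamma$ such that, in $\{|t|\le20\}$, every marked edge has strain $h\phi+o(\phi)$ and the strains of the unmarked edges sum to $o(\phi)$. Moreover, one of the following holds.
\begin{itemize}
\item[(A)] $\Gamma$ is a $2$-strip and type $3$ is marked.
\item[(B)] $\Gamma$ is a $1$-strip, type $3$ is marked, and $|n|/m\to1$.
\item[(C)] $\Gamma$ is a $3$-strip, type $2$ is marked, and $\mu\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\mu\to0$ exactly if $n/m\to-2$ or $n/m\to0$. By \eqref{eq:chords}, a strip as in (A), (B) or (C) meets $\St$ in length $w+o(1)\le\sqrt3+o(1)$. It therefore makes an angle of at least $30^\circ-o(1)$ with the horizontal. We distinguish three cases.

\smallskip
\textit{Step 1: The case $\lim\mu>0$.}
Here $w'=\ell/|n|$ is bounded, and $w'\ge h$. We index the $2$-strips in $\{|t|\le K\}$ by $i$ and the $1$-strips by $j$. Let $\alpha_i$ and $\beta_j$ be the values of $\alpha$ and $\beta$ on a triangle of the respective strip that meets $\mathbb S_0$. By \eqref{eq:kin} and \eqref{eq:window},
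\[
\sum_i\alpha_i^2+\sum_j\beta_j^2\le C\phi^2/\theta .
\]
Each of these strips has at most $CK$ triangles in $\{|t|\le K\}$. The sum of $|\lambda_1|+|\lambda_2|$ over them is at most $CKe^{2K}\phi^2\le\phi^{3/2}$. By \eqref{eq:jumps}, $\alpha=\alpha_i+O(\phi^{3/2})$ on strip $i$ and $\beta=\beta_j+O(\phi^{3/2})$ on strip $j$. Where the two strips cross, \eqref{eq:kin} and the bound on $\eps_2$ give
\[
\beta_j-\alpha_i=s+O(\phi^{3/2})\ge-C\phi^{3/2}.
\]
Every strip crosses at least $K$ distinct strips of the other family in $\{|t|\le K\}$. Choosing among these the one with the smallest $|\beta_j|$ or $|\alpha_i|$, we find
\[
\alpha_i\le CK^{-1/4}\phi,\qquad \beta_j\ge-CK^{-1/4}\phi\qquad\text{for all }i,j.
\]

Let $a_i=-\alpha_i$ if $-\alpha_i\ge K^{-1/8}\phi$, and $a_i=0$ otherwise. Let $b_j=\beta_j$ if $\beta_j\ge K^{-1/8}\phi$, and $b_j=0$ otherwise. We regard $a$ and $b$ as functions that are constant on the strips. Then
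\begin{equation}\label{eq:ab}
s=a+b+o(\phi),\qquad \varrho\ge(1-o(1))(a+b),\qquad \beta^2\ge(1-o(1))b^2 .
\end{equation}
Put $\bar a=\sum a_i$, $\bar b=\sum b_j$ and $\bar\sigma=w\bar a+w'\bar b$. For $t\in I$ it follows that $\bar\sigma\le\sigma+o(\phi)$. The functions $|s|$ and $a+b$ have integral $O(\phi)$ over $\St$, so
\[
\int_\St\big(s^2-(1-\mu)\beta^2\big)\,dx\le\int_\St(a^2+2ab+\mu b^2)\,dx+o(\phi^2).
\]
Consequently
\begin{multline*}
D\ge\frac{\sigma^2-\bar\sigma^2}w+w\Big(\bar a^2-\sum a_i^2\Big)+w'\mu\Big(\bar b^2-\sum b_j^2\Big)\\
+2\Big(w'\bar a\bar b-\int_\St ab\,dx\Big)+w'\Big(\frac m{|n|}-\mu\Big)\bar b^2-o(\phi^2).
\end{multline*}
Each of the five terms is at least $-o(\phi^2)$. For the fourth we use $a\le\bar a$, and for the fifth \eqref{eq:mu}. This proves the first claim.

Under \eqref{eq:equality}, all five terms are $o(\phi^2)$ in $L^1(I)$. The first gives $\bar\sigma=w\phi+o(\phi)$. With \eqref{eq:ab} it follows that $\varrho=a+b+o(\phi)$ in $L^1(\{|t|\le30\})$. By the second and third terms, a single $i$ and a single $j$ carry $\bar a$ and $\bar b$ up to $o(\phi)$. These two strips share at most two triangles in $\{|t|\le30\}$. The integral of the fourth term is thus at least $2(60w'-h)\bar a\bar b-o(\phi^2)$, so $\bar a\bar b=o(\phi^2)$. Recall that $\sum(\eps_1+\eps_2)=O(\phi^2)$ on $\{|t|\le 30\}$. If $\bar b=o(\phi)$, we obtain (A). Otherwise, along a subsequence, $\bar a=o(\phi)$. Then the fifth term and \eqref{eq:mu} force $|n|/m\to1$, and we obtain (B).

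\smallskip
In the two remaining cases we prove the first claim and show that \eqref{eq:equality} implies
\begin{equation}\label{eq:seed}
\begin{gathered}
|\beta|+\min\{\eps_2,\eps_3\}=o(\phi)\quad\text{on }\{|t|\le26\},\\
|s|\ge\phi-o(\phi)\quad\text{on some triangle in }\{|t|\le5\}.
\end{gathered}
\end{equation}

\textit{Step 2: The case $n/m\to-2$.}
Now $e_1$ tends to a vertical vector, $w\to2h$ and $\Theta\ge1$. By \eqref{eq:sigma}, $\sigma=w\phi+o(\phi)$ uniformly on bounded intervals. Let $e$ be an edge of type $1$. We use unprimed and primed letters for the values on its two triangles. Let $c_e(t)$ be the smaller of the lengths in which $\St$ meets them. The two lengths differ by $o(1)$, and at the height of the midpoint of $e$ they are $h+o(1)$. Evaluating $\sigma$ near this height gives $|s+s'|\le2\phi+o(\phi)$.

By \eqref{eq:kin} and \eqref{eq:jumps}, $\beta-\beta'=s-s'+O(\phi|\eps|+\phi|\eps'|)$. We insert this into $\beta^2+\beta'^2=\frac12(\beta-\beta')^2+\frac12(\beta+\beta')^2$ and use $\mu\to0$ to get
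\[
\int_\St\big(s^2-(1-\mu)\beta^2\big)\,dx\le\sum_ec_e\Big(\tfrac12(s+s')^2-\tfrac14(\beta+\beta')^2\Big)+o(\phi^2).
\]
Since $\sigma^2/w=\phi\sigma+o(\phi^2)$, it follows that
\[
D\ge\sum_ec_e\Big(\phi\big(\varrho+\varrho'-|s+s'|\big)+|s+s'|\big(\phi-\tfrac12|s+s'|\big)^++\tfrac14(\beta+\beta')^2\Big)-o(\phi^2).
\]
All three summands are nonnegative, which proves the first claim.

Assume \eqref{eq:equality}. Then the three summands, summed without the weights $c_e$ over the edges in $\{|t|\le29\}$, give $o(\phi^2)$. The first yields $\min\{\eps_2,\eps_3\}=o(\phi)$. It also yields $\sum|s+s'|\ge c\phi$ for the edges in $\{|t|\le3\}$. By the second, $|s+s'|\ge2\phi-o(\phi)$ for one of these edges. By the third and \eqref{eq:jumps}, $|\beta|$ changes by $o(\phi)$ between adjacent triangles. Since $A\to\frac12$, \eqref{eq:window} gives $\sum_T\beta^2\le C\phi^2$, and so $\beta=o(\phi)$ uniformly. This is \eqref{eq:seed}.

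\smallskip
\textit{Step 3: The case $n/m\to0$.}
Now $e_1$ tends to a horizontal vector and $w\to1$. For an edge $e$ of type $2$ or $3$ put $g_e=\eps_e/h$, and let $c_e(t)$ be the length in which $\St$ meets the union of its two triangles. This union is within $o(1)$ of a unit rhombus with two horizontal sides. Hence $c_e\le1+o(1)$ and $\int|c_e-c_e^2|\,dt=o(1)$. We have
\[
\sigma=\sum_e c_eg_e,\qquad \int_\St s^2\,dx=\sum_e c_eg_e^2-\frac2{h^2}\int_\St\eps_2\eps_3\,dx .
\]
Therefore, up to an error $o(\phi^2)$ in $L^1(I)$,
\[
D=\Big(\sigma^2-\sum_e(c_eg_e)^2\Big)+\int_\St\Big(\frac2{h^2}\eps_2\eps_3+(1-\mu)\beta^2\Big)\,dx .
\]
The first bracket is at least $\sigma(\sigma-\max_ec_eg_e)\ge0$. This proves the first claim, and it shows that \eqref{eq:equality} implies \eqref{eq:seed}.

\smallskip
\textit{Step 4: Conclusion from \eqref{eq:seed}.}
Suppose that $s\ge\phi-o(\phi)$ on a triangle. Its neighbor across the edge of type $3$ has the same $\eps_3$, hence $\eps_2=o(\phi)$ and $s\ge\phi-o(\phi)$. Its neighbor across the edge of type $1$ has the same $\alpha$, hence by \eqref{eq:kin} the same $s$ up to $o(\phi)$. After boundedly many steps, $s\ge\phi-o(\phi)$ on the whole $2$-strip in $\{|t|\le24\}$. The edges of type $3$ in this strip contribute at least $w\phi-o(\phi)$ to $\sigma$, so \eqref{eq:equality} and the bound on $\eps_1$ give (A). If $s\le-\phi+o(\phi)$, we exchange the types $2$ and $3$ and obtain (C).
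\end{proof}

\begin{lemma}\label{lem:coarse}
If \eqref{eq:regime} holds, then $\int_IX^-\,dt=o(\phi^2)$. If $Y(0)=o(\phi^2)$, then \eqref{eq:equality} holds, and in case {\rm(C)} we have $\mu=o(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma} and $\Theta\ge\sqrt3\,\phi$ we have $|\sigma-w\phi|\le|X_0|/\phi+o(\phi)$. If $X_0<0$, then also $0\le\sigma\le w\phi+o(\phi)$, and therefore
\[
\frac{(\sigma-w\phi)^2}{2w}\le\frac\phi2|\sigma-w\phi|\le\frac{|X_0|}2+o(\phi^2).
\]
Thus \eqref{eq:second} gives $X^-\le X_0^-\le D^-+o(\phi^2)$, and Lemma \ref{lem:conc} proves the first claim.

If $Y(0)=o(\phi^2)$, it follows that $\int_I|X_0|\,dt=o(\phi^2)$, and then $\int_I|\sigma-w\phi|\,dt=o(\phi)$. Now \eqref{eq:second} shows that $D^+$ and $\mu\int_\St\eps_2\,dx$ are $o(\phi^2)$ in $L^1(I)$. In case (C) the latter has integral at least $c\mu\phi$.
\end{proof}

\subsection{Comparison with an exact line slip}

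We measure the distance from a line slip near the height $t$ by
\[
\Delta(t)=\min\Big\{\phi,\ \min_\Gamma\sum_e\eps_e\Big\}.
\]
Here $\Gamma$ runs over the marked strips, and $e$ over the unmarked edges of the triangles that meet $\{|t'-t|\le3\}$.

\begin{lemma}\label{lem:exact}
If $Y(0)=o(\phi^2)$, then along a subsequence
\[
X^-(t)\le o(\phi)\Delta(t)\quad\text{for }|t|\le10,\qquad \phi\Delta(0)\le CY(0)+o(\phi)\sup_{|t|\le10}\Delta(t).
\]
\end{lemma}

\begin{proof}
\textit{Step 1: Choice of the competitor.}
Let $\Gamma$ be the marked strip given by Lemmas \ref{lem:conc} and \ref{lem:coarse}. Any other marked strip shares at most one marked edge with $\Gamma$ in $\{|t|\le20\}$. So for $|t|\le10$ the minimum in $\Delta(t)$ is attained by $\Gamma$, and $\Delta(t)=o(\phi)$. In the cases (A), (B) and (C) we take the basis
\[
(e_1,e_2),\qquad \sgn(n)\,(e_2,e_1),\qquad \sgn(m+n)\,(e_1,e_1-e_2),
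\]
respectively. The coordinates of $v$ are $(m,n)$, $\sgn(n)(n,m)$ and $\sgn(m+n)(m+n,-n)$. They satisfy the assumptions of Lemma \ref{lem:slip}(2). In case (C) with $\delta<0$ this uses $n/m\le\mu=o(\phi)$.

We obtain a competitor whose sheared strip has the direction of $\Gamma$. Its stretched edges have the marked type and strain $h\phi+o(\phi)$. The values of $\beta$ at $F_{\rm out}$ and $F_{\rm in}$ satisfy
\begin{equation}\label{eq:betastar}
\beta_{\rm out}=o(\phi),\qquad \beta_{\rm in}=O(\phi),\qquad A\beta_{\rm in}=o(\phi).
\end{equation}
The last bound follows from \eqref{eq:jumps} in the cases (A) and (C), and from $A\to0$ in case (B).

On the triangulation of $P$ define $F^*=F_{\rm in}$ on $\Gamma$ and $F^*=F_{\rm out}$ elsewhere. Let $(\beta^*,\eps^*)$ be the coordinates of $F^*$, and put $\hat\beta=\beta-\beta^*$ and $\hat\eps=\eps-\eps^*$. Fix $|t|\le10$. Let $\hat\Delta=o(\phi)$ be the sum of $|\hat\eps|=\sum_k|\hat\eps_k|$ over the triangles that meet $\St$, and let $w_t$ be the length of $\Gamma\cap\St$. For any function $u$ of $F$, the integral of $u$ over $\St$ minus the corresponding integral for the competitor equals
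\begin{equation}\label{eq:compare}
\int_\St\big(u(F)-u(F^*)\big)\,dx+(w_t-w_*)\big(u(F_{\rm in})-u(F_{\rm out})\big).
\end{equation}

\smallskip
\textit{Step 2: The rotation.} We claim that
\begin{equation}\label{eq:rot}
|w_t-w_*|+\max_\St|\hat\beta|+\Big|\int_\St\hat\beta\,dx\Big|\le C\hat\Delta .
\end{equation}
The matrices $F(F^*)^{-1}$ are within $C|\hat\eps|$ of $SO(2)$. Across an edge of type $k$ neither $Fe_k$ nor $F^*e_k$ jumps, so adjacent values of $F(F^*)^{-1}$ agree on $F^*e_k$. Hence $F=RF^*+O(\hat\Delta)$ on $\St$ for a single rotation $R$, by a small angle $\gamma$.

Let $\xi$ be the unit normal of the lattice strip containing $\psi(\Gamma)$, oriented so that its first component is positive, and hence at least $\frac13$. The integral of $\xi\cdot\partial_x\psi$ across the strip equals $h$, both for the packing and for the competitor. Therefore $|w_t-w_*|\le C(|\gamma|+\hat\Delta)$.

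For $u=G_{21}$ the quantity \eqref{eq:compare} vanishes, because $\psi_2$ is periodic in $x$ in both cases. Since $u(F)-u(F^*)=-(1+o(1))\gamma+O(\hat\Delta)$, we get $|\gamma|\le C\hat\Delta$. This bounds the first two terms in \eqref{eq:rot}. Finally, $u=\pm\beta$ when $\eps=0$, with a fixed sign. Hence $u(F)-u(F^*)=\pm\hat\beta+O(|\hat\eps|)$ outside $\Gamma$. Using again that \eqref{eq:compare} vanishes, we bound the third term.

\smallskip
\textit{Step 3: The energy.}
We have $\hat\beta^2\le q(\beta)-q(\beta^*)-q'(\beta^*)\hat\beta\le2\hat\beta^2$, and by \eqref{eq:rot}
\begin{equation}\label{eq:linear}
\Big|\int_\St q'(\beta^*)\hat\beta\,dx\Big|\le C(|\beta_{\rm in}|+|\beta_{\rm out}|)\hat\Delta .
\end{equation}
The difference $f_1(\beta,\eps^*)-f_1(\beta^*,\eps^*)$ vanishes outside $\Gamma$. On $\Gamma$ it is $o(\phi)|\hat\beta|$ by \eqref{eq:expansion}, as $\eps_1^*=0$ and $\mu\eps_2^*=o(\phi)$. On the segment from $(\beta,\eps^*)$ to $(\beta,\eps)$ we have $|\beta|+|\eps|\le C\phi$ and $\eps_1+\mu\eps_2=o(\phi)$. Hence
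\[
\frac{\partial f_1}{\partial\eps_1}=1+o(1),\qquad \frac{\partial f_1}{\partial\eps_2}=(1+o(1))\mu+\frac{\phi+s}h+o(\phi),\qquad \frac{\partial f_1}{\partial\eps_3}=\frac{\phi-s}h+o(\phi).
\]
Outside $\Gamma$ we have $s=o(\phi)$. On $\Gamma$ we have $s=\phi+o(\phi)$ in the cases (A) and (B), whereas $s=-\phi+o(\phi)$ and $\mu=o(\phi)$ in case (C). So the derivative is $o(\phi)$ for a marked edge and at least $\phi$ for an unmarked one. For unmarked edges $\hat\eps_k=\eps_k\ge0$.

Let $d(t)$ be the integral over $\St$ of the sum of the strains of the unmarked edges of a triangle. Note that $f(F_{\rm in})$ and $f(F_{\rm out})$ are $O(\phi^2)$. From \eqref{eq:compare} with $u=f$ and from \eqref{eq:betastar} we conclude
\begin{equation}\label{eq:nearly}
X_*(t)\ge\phi\,d(t)+A\int_\St\hat\beta^2\,dx-o(\phi)\hat\Delta .
\end{equation}

\smallskip
\textit{Step 4: The marked edges.}
It remains to replace $\hat\Delta$ by $\Delta(t)$. The function $\det(G-\Id)-q(\beta)$ vanishes for $\eps=0$ and has gradient $O(\phi)$ in the relevant range. So \eqref{eq:compare}, \eqref{eq:rot} and \eqref{eq:linear} give
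\[
|N-N_*|\le2\int_\St\hat\beta^2\,dx+C\phi\hat\Delta .
\]
Consecutive marked edges are in the position of Lemma \ref{lem:persist}. Hence there is a number $z$ such that the boundedly many marked edges of triangles meeting $\St$ have $\hat\eps_k=z+O(\Delta(t))$. In particular $\hat\Delta\le C|z|+C\Delta(t)$. The function $1-\det G$ depends only on $\eps$, with partial derivatives $\frac23+O(\phi)$. Thus \eqref{eq:compare} gives
\[
W-\omega_*=\tfrac23w_tz+O\big(\Delta(t)+\phi\hat\Delta\big).
\]
By \eqref{eq:X} we have $|W-\omega_*|\le|X_*|/\phi+C|N-N_*|$. Combining these estimates and absorbing $C\phi\hat\Delta$, we find
\[
\hat\Delta\le C\Big(\Delta(t)+\frac{|X_*|}\phi+\int_\St\hat\beta^2\,dx\Big).
\]
We insert this into \eqref{eq:nearly} and use $A\ge\theta\gg\phi$. The result is
\[
X_*+o(1)|X_*|\ge\phi\,d(t)-o(\phi)\Delta(t).
\]
Since $X_*\le X$, it follows that $X^-\le o(\phi)\Delta(t)$ and $\phi\,d(t)\le2X^++o(\phi)\Delta(t)$. Integrating the second bound and using $\Delta(0)\le C\int_{-10}^{10}d\,dt$ completes the proof.
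\end{proof}

\subsection{The lower bound for bands and for arbitrary packings}

We now combine the three regimes. Constants are again absolute.

\begin{proposition}\label{prop:band}
For large $L$, every band satisfies $\phi\Delta\le CY$ on $[t_0,t_1]$ and
\begin{equation}\label{eq:bandX}
\int_{t_0}^{t_1}X\,dt\ge\frac12\int_{t_0}^{t_1}X^+\,dt-\Theta\phi\,e^{3K}.
\end{equation}
If the band consists of $M$ slabs, then its total excess is at least $MH\omega_L-CL^{-1/10}$.
\end{proposition}

\begin{proof}
For each band the supremum of $\phi\Delta/Y$ over $[t_0,t_1]$ is finite. Suppose that it tends to infinity along a sequence with $L\to\infty$. Choose the origin of heights at a point where at least half of the supremum is attained. Since $\Delta\le\phi$, we have $Y(0)=o(\phi^2)$. Moreover $\Delta(t)\le2\Delta(0)Y(t)/Y(0)\le2e^{|t|}\Delta(0)$. Lemma \ref{lem:exact} then gives $\phi\Delta(0)=O(Y(0))$ along a subsequence, a contradiction.

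Next we claim that, uniformly in the band and in $t\in[t_0,t_1]$,
\begin{equation}\label{eq:key}
\int_{[t,t+1]\cap[t_0,t_1]}X^-\,dt'=o(1)\,Y(t)\qquad\text{as }L\to\infty .
\end{equation}
It suffices to prove this along a subsequence of any given sequence, with $t=0$. If $0$ is within distance $10$ of $t_0$ or $t_1$, then \eqref{eq:a4} gives $X^-\le C\Theta\phi\le Ce^{-3K}Y(0)$. Otherwise we may assume that $Y(0)/\phi^2$ converges in $[0,\infty]$.
\begin{itemize}
\item Let the limit be $\infty$. By \eqref{eq:a3}, $\tilde S\le C\phi+C(\Theta^{-1}+\theta^{-1})Y(0)$ on $[0,1]$. Since $\min\{\Theta,Y(0)/\Theta\}\le\sqrt{Y(0)}$, estimate \eqref{eq:a4} yields
\[
X^-\le C\big(\phi^2+\phi\sqrt{Y(0)}+\phi\theta^{-1}Y(0)\big)=o(Y(0)).
\]
\item If the limit is positive and finite, we apply Lemma \ref{lem:coarse}.
\item If the limit is $0$, we apply Lemma \ref{lem:exact} and $\phi\Delta\le CY$.
\end{itemize}
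This proves \eqref{eq:key}. The sum of $Y$ over the points of $t_0+\Z$ in $[t_0,t_1]$ is at most $C\int_{t_0}^{t_1}X^+\,dt+C\Theta\phi e^{3K}$. So \eqref{eq:bandX} follows by summing \eqref{eq:key}.

We divide \eqref{eq:bandX} by $\Theta'$ and use $|\kappa|\le C\Theta'$, $\phi\le CL^{-1/5}$ and Lemma \ref{lem:band}(2). This gives
\[
\int_{t_0}^{t_1}(W-\omega_L)\,dt\ge-C\phi e^{3K}-C|B(t_0)|-C|B(t_1)|\ge-CL^{-1/10}.
\]
Finally, $t_1-t_0\ge(M-2)H$, and $H\omega_L\le CL^{-1/10}$ by Proposition \ref{prop:upper}. The last assertion now follows from Lemma \ref{lem:band}(2).
\end{proof}

\begin{proposition}\label{prop:lower}
For large $L$, every packing $P$ of $\Omega_L$ satisfies $\omega(P)\ge\omega_L$. If $P$ is periodic and equality holds, then $P$ is a line slip with $m\ge2$.
\end{proposition}

\begin{proof}
\textit{Step 1: The inequality.}
Adding points does not increase the waste, so we may assume that $P$ is saturated. Let $R$ be a multiple of $H$, and let $E(R)$ be the total excess of the points with $-R\le t<R$. Their cells lie in $\{|t|\le R+1\}$, so $\omega(P)\ge\liminf E(R)/(2R)$. If $L$ is the length of a vector of $\Lat$, then $\omega_L=0$ and we are done.

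Otherwise, let $b(R)$ be the number of bad slabs in $\{-R\le t<R\}$. Each of them has excess at least $\eta\ge H\omega_L+\eta-CL^{-1/10}$. The good slabs form at most $b(R)+1$ runs. A run of $M$ slabs has excess at least $MH\omega_L-CL^{-1/10}$. This is Proposition \ref{prop:band} for $M\ge2$, and it is trivial for $M=1$. Since $\eta=L^{-1/20}$, we obtain
\begin{equation}\label{eq:total}
E(R)\ge2R\,\omega_L+\tfrac12\eta\,b(R)-CL^{-1/10}.
\end{equation}
Hence $\omega(P)\ge\omega_L$.

\smallskip
\textit{Step 2: The case of equality.}
Let $P$ be periodic with $\omega(P)=\omega_L$. Then $P$ is saturated, since otherwise we could add points periodically and contradict Step 1. By periodicity, $E(R)-2R\omega_L$ is bounded. If $\omega_L=0$, all cells are regular hexagons. Then $P$ is a triangular lattice, which is a line slip with $\phi=0$ and, in a suitable basis, $m\ge2$.

Let $\omega_L>0$. By \eqref{eq:total} there are only finitely many bad slabs. We can therefore apply Proposition \ref{prop:band} with $t_0$ fixed and $t_1\to\infty$. A period of $P$ changes $\psi$ by a symmetry of $\Lat$, which is a translation because $G$ is close to $\Id$. So $W$, $B$, $X$ and $\Delta$ are periodic in $t$. The mean of $W$ is $\omega(P)=\omega_L$, and thus $X$ has mean zero. Now \eqref{eq:bandX} forces $X^+=0$. Consequently $Y(t)$ tends to zero as $t$ moves away from both $t_0$ and $t_1$. From $\phi\Delta\le CY$ and periodicity we get $\Delta\equiv0$.

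Near each height there is thus a marked strip such that all unmarked edges have length $1$. By Lemma \ref{lem:persist} its marked edges have equal length. This length exceeds $1$, since otherwise $G$ would be a constant rotation on $\St$ and $\ell=L$. Hence the marked strips at neighboring heights coincide. The packing therefore consists of rows of unit triangles and one uniformly sheared strip of unit rhombi, first in the upper part of the cylinder and then, by periodicity, everywhere. So it is a line slip. Its rows make an angle of at least $20^\circ-o(1)$ with the horizontal, which gives $m\ge cL\ge2$.
\end{proof}

\end{document}
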